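\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bF}{\mathbf F}
\newcommand{\Ql}{\bar{\mathbf Q}_l}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{The inner product formula over finite rings by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{0.1}
In \cite{L2} Lusztig attached a virtual representation $R^\theta_{T,U}$ of a reductive group over $\bF_q[\epsilon]/(\epsilon^r)$ to a character $\theta$ of a maximal torus. His main theorem \cite[2.3, 2.4]{L2} says that, for $r\ge2$ and $\theta$ regular, the inner products of these virtual representations obey the formula found in \cite{DL} for $r=1$. Consequently $R^\theta_{T,U}$ does not depend on $U$, and it is irreducible up to sign when $\theta$ has trivial stabilizer. This note gives a short proof. (For certain groups in characteristic $2$ the printed definition of ``regular'' must be corrected, since otherwise the theorem is false; see 0.3 and \S3.)

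The proof in \cite{L2} studies the cohomology of a variety $\Sigma$. It cuts $\Sigma$ along the Bruhat cells, replaces each piece by an affine space bundle over it, and cuts again according to the levels and heights of the root components of an element. A commutator calculation yields a connected family of automorphisms which disposes of every stratum but one, and the remaining stratum is handled by passing to the fixed points of a torus. The generalizations in \cite{S}, \cite{CI} and the generic Mackey formula of \cite{C} build on this method, and an argument with heights also occurs in the sheaf-theoretic setting of \cite{BC}. Under further hypotheses, a closer study of the cohomology has led to explicit descriptions of the representations; see for example \cite{CS}, \cite{T}.

None of these steps is needed here. We count points over $\bF_{q^n}$ and find the trace of an operator $y\mapsto eF(y)e'$ on a finite group algebra, where $e,e'$ are idempotents. A single relation between such idempotents (Lemma 1.3) supplies a basis for the image of this operator and shows that its matrix is monomial. That relation comes from an identity between $2\times2$ matrices, which is the only place where regularity enters. The only cohomological input is the trace formula.

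Several of the ideas are borrowed. For $r=1$ and trivial characters, a point count of this kind was expressed as a trace on a Hecke algebra in \cite[\S3]{L1}; Lemma 1.5 adapts that computation and the Shintani descent of \cite{A}, \cite{DM}. Products of the idempotents of unipotent radicals are used in \cite{HL} over finite fields and in \cite{CMO} over finite rings. The reduction to rank one in Lemma 1.3 is the usual one for intertwining operators, and Lemmas 1.3 and 1.4 have relatives for sheaves in \cite{BC}. What seems to be new is that the rank one identity replaces both the vanishing argument and the fixed point argument of \cite{L2}.

For completeness we also prove the disjointness result \cite[2.2]{L2}, in 1.6, 1.7 and 2.3. That part is not used for the main theorem. It applies the connectedness and norm arguments of \cite{DL}, \cite{L2} to one variety instead of a product.

\subsection*{0.2. Notation}
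Let $\bF$ be an algebraic closure of $\bF_q$ and let $l$ be a prime not dividing $q$. We fix $r\ge2$ and a connected reductive group $G$ over $\bF$, defined over $\bF_q$, with Frobenius map $F$. For a closed subgroup $H$ of $G$ we regard $H_r=H(\bF[\epsilon]/(\epsilon^r))$ as an algebraic group over $\bF$. It contains $H$ and is connected if $H$ is. The kernel of $H_r\to H_{r-1}$ is denoted by $H_r^{r-1}$.

Throughout, $T$ is an $F$-stable maximal torus, $U$ is the unipotent radical of a Borel subgroup containing $T$, and $\theta:T_r^F\to\Ql^*$ is a character. Put
$$V=F(U),\qquad S=\{g\in G_r;\ g^{-1}F(g)\in V_r\}.$$
An element $(\gamma,t)\in G_r^F\times T_r^F$ acts on $S$ by $g\mapsto\gamma gt^{-1}$, hence on $H^i_c(S)=H^i_c(S,\Ql)$; here an automorphism $\sigma$ acts on cohomology by $(\sigma^{-1})^*$. Taking $\theta$-eigenspaces of $T_r^F$ gives a virtual representation of $G_r^F$,
$$R^\theta_{T,U}=\sum_i(-1)^iH^i_c(S)_\theta .$$
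We fix a second triple $(T',U',\theta')$ and mark the objects attached to it with a prime. Put $N(T,T')=\{\nu\in G;\ \nu T'\nu^{-1}=T\}$ and $W=W(T,T')=T\backslash N(T,T')$. By Lang's theorem we may choose representatives $\dot w$ of the $w\in W$ so that $F(\dot w)=\dot w$ whenever $F(w)=w$.

\subsection*{0.3}
The norm $N_n:T_r^{F^n}\to T_r^F$, $s\mapsto sF(s)\cdots F^{n-1}(s)$, is surjective: write $t\in T_r^F$ as $h^{-1}F^n(h)$ with $h\in T_r$ and take $s=h^{-1}F(h)$. The character $\theta_n=\theta\circ N_n$ satisfies $\theta_n\circ F=\theta_n$. We call $\theta$ \emph{regular} if, for every root $\alpha$ of $T$ and every $n$ such that $T$ splits over $\bF_{q^n}$,
$$\theta_n\circ\alpha^\vee\ \text{ is non-trivial on }\ 1+\epsilon^{r-1}\bF_{q^n}.$$

In \cite[1.5]{L2} one asks instead that $\theta_n$ be non-trivial on the $F^n$-fixed points of $(T^\alpha)_r^{r-1}$, where $T^\alpha$ is the image of the coroot $\alpha^\vee$. In a suitable coordinate on $T^\alpha$ the coroot is $a\mapsto a$ or $a\mapsto a^2$. So it maps $1+\epsilon^{r-1}\bF_{q^n}$ onto that group of fixed points, and the two conditions agree, unless $q$ is even and $\alpha^\vee$ is twice a cocharacter. In this exceptional case no character is regular in our sense, and with the printed definition the theorem has counterexamples (\S3).

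\subsection*{0.4}
Besides Lang's theorem, the Bruhat decomposition and the basic properties of root subgroups, we use the following standard facts. Let $X$ be an affine variety over $\bF$.

(a) Let $F'$ be a Frobenius map of $X$ and let $\sigma$ be an automorphism of finite order commuting with $F'$. Then $F'^*$ is invertible on $H^i_c(X)$ and
$$\sum_i(-1)^i\tr(\sigma F'^*,H^i_c(X))=\#\{x\in X;\ F'(x)=\sigma(x)\}.$$
Moreover $\sum_i(-1)^i\tr(\sigma,H^i_c(X))$ is an integer. (This is Grothendieck's trace formula and a consequence of it; see \cite[3.3]{DL} and its proof.)

(b) A connected algebraic group acting on $X$ acts trivially on $H^i_c(X)$ \cite[6.5]{DL}. We need this only in Lemma 1.7.

\section*{1. Lemmas}

\subsection*{1.1}
Fix $n_0\ge1$ such that $T,T'$ split over $\bF_{q^{n_0}}$ and $F^{n_0}$ fixes every $\dot w$. Let $n$ be a positive multiple of $n_0$. Put
$$A=\bF_{q^n}[\epsilon]/(\epsilon^r),\qquad Q=|A|=q^{nr}.$$
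Then $H(A)=H_r^{F^n}$ for any closed subgroup $H$ defined over $\bF_{q^n}$. Let $\Lambda$ be the group algebra of $G(A)$ over $\Ql$. It has an automorphism induced by $F$. We write $[H]\in\Lambda$ for the average of the elements of $H(A)$, and $G^\alpha$ for the root subgroup of a root $\alpha$ of $T$.

Let $\cU$ be the set of unipotent radicals of the Borel subgroups containing $T$. For $V_1\in\cU$ put
$$e_\theta=|T(A)|^{-1}\sum_{s\in T(A)}\theta_n(s)s,\qquad e_{V_1}=e_\theta[V_1].$$
The idempotent $e_\theta$ commutes with $[H]$ whenever $T$ normalizes $H$. Hence $e_{V_1}$ is a non-zero idempotent, and $F(e_{V_1})=e_{F(V_1)}$. Extending $\theta_n$ to $T(A)V_1(A)$ trivially on $V_1(A)$, we have
$$be_{V_1}=e_{V_1}b=\theta_n(b)^{-1}e_{V_1}\qquad(b\in T(A)V_1(A)).$$
In the same way $(T',\theta')$ gives idempotents $e'_{V'_1}$ for $V'_1\in\cU'$. We abbreviate $e=e_V$ and $e'=e'_{V'}$.

Let $W_n$ be the set of $w\in W$ such that $\theta_n(\dot ws\dot w^{-1})=\theta'_n(s)$ for all $s\in T'(A)$. Let $\nu$ be any $F^n$-fixed representative of $w\in W$. Moving elements of $T'(A)$ and $V'_1(A)$ across $\nu$, we find
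\begin{equation}
\nu e'_{V'_1}=e_{\nu V'_1\nu^{-1}}\,\nu\ \text{ if } w\in W_n,\qquad
e_{V_1}\nu e'_{V'_1}=0\ \text{ if } w\notin W_n.\tag{a}
\end{equation}

\begin{statement}{Lemma 1.2}
Assume that $\theta$ is regular. Let $\alpha$ be a root and let $f=e_\theta[G^\alpha]$. Then $f[G^{-\alpha}]f=Q^{-1}f$.
\end{statement}

Choose a homomorphism $SL_2\to G$ over $\bF_{q^n}$ attached to $\alpha$. Let $x_\alpha(b)$, $x_{-\alpha}(c)$, $\alpha^\vee(a)$ be the images of
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}a&0\\0&1/a\end{smallmatrix}\right)$.
If $b,c\in A$ and $a=1+bc$ is a unit, then
$$x_\alpha(b)\,x_{-\alpha}(c)=x_{-\alpha}(c/a)\,\alpha^\vee(a)\,x_\alpha(b/a),$$
since both sides are the image of $\left(\begin{smallmatrix}a&b\\c&1\end{smallmatrix}\right)$. By regularity we can fix $a\in1+\epsilon^{r-1}A$ with $\zeta=\theta_n(\alpha^\vee(a))\ne1$. Every non-zero $c\in A$ divides $\epsilon^{r-1}$, so $a=1+bc$ for some $b$. Multiplying the identity by $f$ on the left and on the right gives
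$$fx_{-\alpha}(c)f=\zeta^{-1}fx_{-\alpha}(c/a)f\qquad(c\ne0).$$
Since $c\mapsto c/a$ permutes $A-\{0\}$, we get $\sum_{c\ne0}fx_{-\alpha}(c)f=0$. Only the term $c=0$ survives in $f[G^{-\alpha}]f$, and it equals $Q^{-1}f$. \qed

\begin{statement}{Lemma 1.3}
Assume that $\theta$ is regular. Let $V_1,V_2,V_3\in\cU$ and let $m$ be the number of roots of $V_2$ which are roots of neither $V_1$ nor $V_3$. Then
$$e_{V_1}e_{V_2}e_{V_3}=Q^{-m}e_{V_1}e_{V_3}.$$
In particular, $e_{V_1}e_{V_2}e_{V_1}$ is a non-zero multiple of $e_{V_1}$.
\end{statement}

We use induction on the number of roots of $V_2$ which are not roots of $V_1$. The case $V_2=V_1$ is trivial. Otherwise $V_2$ has a simple root $-\alpha$ such that $\alpha$ is a root of $V_1$. Let $\tilde V_2\in\cU$ be obtained from $V_2$ by replacing the root $-\alpha$ by $\alpha$, and let $Z=V_2\cap\tilde V_2$. Then $[V_2]=[Z][G^{-\alpha}]$ and $[\tilde V_2]=[G^\alpha][Z]$. Since $e_{V_1}=e_{V_1}[G^\alpha]$, we have
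$$e_{V_1}e_{V_2}e_{V_3}=e_{V_1}e_{\tilde V_2}[G^{-\alpha}]e_{V_3}.$$
If $-\alpha$ is a root of $V_3$, the factor $[G^{-\alpha}]$ is absorbed by $e_{V_3}$. If not, then $e_{V_3}=fe_{V_3}$ and $e_{\tilde V_2}=e_{\tilde V_2}f$ with $f$ as in Lemma 1.2, so this factor may be replaced by $Q^{-1}$. Passing from $V_2$ to $\tilde V_2$ leaves $m$ unchanged in the first case and lowers it by $1$ in the second. The induction hypothesis for $\tilde V_2$ completes the proof. \qed

\begin{statement}{Lemma 1.4}
Assume that $\theta$ is regular. The elements $e\dot we'$ with $w\in W_n$ form a basis of $e\Lambda e'$.
\end{statement}

By the Bruhat decomposition of $G(\bF_{q^n})$, the space $e\Lambda e'$ is spanned by the elements $ek\dot we'$, where $w\in W$ and $k\in G(A)$ is $1$ modulo $\epsilon$. Fix $w$ and $k$. Let $V^+=\dot wV'\dot w^{-1}\in\cU$ and let $V^-\in\cU$ be opposite to $V^+$.

Multiplication $V^-\times T\times V^+\to G$ is an open immersion, and its image contains $TV=(V\cap V^-)T(V\cap V^+)$. As $A$ is local, an $A$-point of $G$ lies in this open set as soon as its reduction does. Therefore
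$$T(A)V(A)k\subset V^-(A)T(A)V^+(A),$$
so that $e_{V^-}ek\dot we'$ is a scalar multiple of $e_{V^-}\dot we'$. Multiply on the left by $e$. Since $ee_{V^-}e$ is a non-zero multiple of $e$, we see that $ek\dot we'$ is a multiple of $ee_{V^-}\dot we'$. By 1.1(a), this last element is $0$ if $w\notin W_n$. If $w\in W_n$ it equals $ee_{V^-}e_{V^+}\dot w$, which by Lemma 1.3 is a multiple of $ee_{V^+}\dot w=e\dot we'$.

Thus the stated elements span. They are non-zero because $ee_{V^+}e\ne0$. They are independent because their supports lie over distinct Bruhat cells. \qed

\begin{statement}{Lemma 1.5}
Let $\theta,\theta'$ be arbitrary and let $d=\dim U$. Define $\Psi_n:\Lambda\to\Lambda$ by $\Psi_n(y)=eF(y)e'$. There are finitely many $c_j\in\Ql$ and $\lambda_j\in\Ql^*$ such that
$$\langle R^\theta_{T,U},R^{\theta'}_{T',U'}\rangle=\sum_jc_j,\qquad
Q^{2d}\tr(\Psi_n)=\sum_jc_j\lambda_j^{n/n_0}$$
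for all positive multiples $n$ of $n_0$.
\end{statement}

The Frobenius map $F^{n_0}$ acts on $S$ and $S'$ and commutes with the finite group actions. For $n=0,n_0,2n_0,\dots$ and $\gamma\in G_r^F$ put
\begin{gather*}
\rho_n(\gamma)=\sum_i(-1)^i\tr(\gamma F^{n*},H^i_c(S)_{\theta^{-1}}),\\
\rho'_n(\gamma)=\sum_i(-1)^i\tr(\gamma F^{n*},H^i_c(S')_{\theta'}),\qquad
a_n=|G_r^F|^{-1}\sum_\gamma\rho_n(\gamma)\rho'_n(\gamma).
\end{gather*}
Triangularizing the commuting operators $\gamma$ and $F^{n_0*}$, we can write $a_n=\sum_jc_j\lambda_j^{n/n_0}$ for all these $n$, with $\lambda_j\ne0$. The virtual $G_r^F\times T_r^F$-module $\sum_i(-1)^iH^i_c(S)$ has an integer valued character, so it is self-dual. Hence $\rho_0$ is the character of the dual of $R^\theta_{T,U}$, and $a_0$ is the inner product. It remains to show that $a_n=Q^{2d}\tr(\Psi_n)$ for $n>0$.

By 0.4(a) and the surjectivity of $N_n$,
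$$\rho_n(\gamma)=|T(A)|^{-1}\sum_{s\in T(A)}\theta_n(s)\,\#\{g\in S;\ F^n(g)=\gamma gN_n(s)^{-1}\}.$$
Given $s$, choose $h\in T_r$ with $F(h)=hs$. Then $F^n(h)=hN_n(s)$, so $g\mapsto gh$ maps the set being counted bijectively onto
$$\{g\in G_r;\ g^{-1}F(g)\in sV_r,\ F^n(g)g^{-1}=\gamma\}.$$
The same applies to $\rho'_n(\gamma)$, with weights $\theta'_n(s)^{-1}$.

For $g,g'\in G_r$ put $b=g^{-1}F(g)$, $b'=g'^{-1}F(g')$ and $y=g^{-1}g'$. The element $F^n(g)g^{-1}$ is fixed by $F$ if and only if $b\in G(A)$. It equals $F^n(g')g'^{-1}$ if and only if $y\in G(A)$. So, with $B=T(A)V(A)$ and $B'=T'(A)V'(A)$, summation over $\gamma$ gives
$$a_n=|G_r^F|^{-1}|T(A)|^{-1}|T'(A)|^{-1}\sum_{(g,g')}\theta_n(b)\theta'_n(b')^{-1},$$
where $(g,g')$ runs over the pairs with $(b,b',y)\in B\times B'\times G(A)$. Each such triple satisfies $bF(y)b'^{-1}=y$. Conversely, a triple satisfying this equation comes from exactly $|G_r^F|$ pairs: solve $g^{-1}F(g)=b$ by Lang's theorem and take $g'=gy$. As $|B|=Q^d|T(A)|$ and $|B'|=Q^d|T'(A)|$, we obtain
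$$a_n=\frac{Q^{2d}}{|B||B'|}\sum_{b\in B,\,b'\in B'}\theta_n(b)\theta'_n(b')^{-1}\,\#\{y\in G(A);\ bF(y)b'^{-1}=y\}.$$
The right side is $Q^{2d}\tr(\Psi_n)$, computed in the basis $G(A)$ of $\Lambda$. \qed

\subsection*{1.6}
The rest of this section serves only for Proposition 2.3, and $\theta$ is arbitrary. We identify $K=G_r^{r-1}$, $\cT=T_r^{r-1}$, $\cV=V_r^{r-1}$ with the Lie algebras of $G,T,V$ and write them additively. Conjugation by $G_r$ on $K$ is the adjoint action of its quotient $G$. In particular
\begin{equation}
\Ad(v)X-X\in\cV\qquad(v\in V_r,\ X\in\cT).\tag{a}
\end{equation}
We define $N_n=1+F+\dots+F^{n-1}$ on all of $K$. For a character $\eta$ of $K^F$, let $\eta_n$ be the character $\eta\circ N_n$ of $K^{F^n}$.

\begin{statement}{Lemma 1.7}
Let $\eta$ be a character of $K^F$ which occurs in $H^i_c(S)_\theta$. There exists $\bar g\in G$ such that, for every positive multiple $n$ of $n_0$ with $F^n(\bar g)=\bar g$,
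$$\eta_n(\Ad(\bar g)(X+Y))\,\theta_n(X)=1\qquad(X\in\cT^{F^n},\ Y\in\cV^{F^n}).$$
\end{statement}

The group $K^F\times\cT^F$ preserves each fibre of $S\to G_{r-1}$. By the Leray spectral sequence with compact supports and base change, its character $\eta\boxtimes\theta$ occurs in the cohomology of some fibre $S\cap Kg$ with $g\in S$. Let $\bar g$ be the image of $g$ in $G$ and let $v=g^{-1}F(g)\in V_r$. The map $k\mapsto kg$ identifies the group
$$H=\{k\in K;\ F(k)-k\in\Ad(\bar g)\cV\}$$
with this fibre, and $(k_1,t)\in K^F\times\cT^F$ acts on $H$ as translation by $k_1-\Ad(\bar g)t$. By 0.4(b), we have $\eta(k_1)\theta(t)=1$ whenever $k_1-\Ad(\bar g)t$ lies in the identity component $H^0$.

For $(X,Y)\in\cT\times\cV$ let $\phi(X,Y)=N_n(\Ad(\bar g)(X+Y))-\Ad(\bar g)N_nX$. From $(F-1)N_n=F^n-1$, $F(g)=gv$ and 1.6(a) we get
$$(F-1)\phi(X,Y)=\Ad(\bar g)\bigl((F^n-1)Y+(1-\Ad(v))FN_nX\bigr)\in\Ad(\bar g)\cV.$$
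Thus $\phi$ is a homomorphism from the connected group $\cT\times\cV$ to $H$, and its image lies in $H^0$. For $F^n$-fixed $X,Y$ we may therefore take $k_1=N_n(\Ad(\bar g)(X+Y))$ and $t=N_nX$. \qed

\section*{2. The main results}

\begin{statement}{Proposition 2.1}
If $\theta$ or $\theta'$ is regular, then
$$\langle R^\theta_{T,U},R^{\theta'}_{T',U'}\rangle=\#\{w\in W(T,T')^F;\ \theta(\dot wt\dot w^{-1})=\theta'(t)\text{ for all }t\in(T'_r)^F\}.$$
\end{statement}

Both sides are symmetric in the two triples, so let $\theta$ be regular. Denote the set on the right by $\Omega$. Let $n$ be a positive multiple of $n_0$. The norms are surjective and commute with $\Ad(\dot w)$ when $F(w)=w$, so $\Omega=W_n\cap W^F$.

The image of $\Psi_n$ lies in $e\Lambda e'$, so its trace can be computed in the basis of Lemma 1.4. Let $w\in W_n$. The element $\nu=F(\dot w)$ represents $F(w)$, which lies in $W_n$ because $\theta_n$ and $\theta'_n$ are $F$-invariant. Using 1.1(a), and Lemma 1.3 twice, we get
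\begin{align*}
\Psi_n(e\dot we')&=e_V\,e_{F(V)}\,\nu\,e'_{F(V')}\,e'_{V'}
=e_V\,e_{F(V)}\,e_{\nu F(V')\nu^{-1}}\,e_{\nu V'\nu^{-1}}\,\nu\\
&=Q^{-m_w}e_V\,e_{\nu V'\nu^{-1}}\,\nu=Q^{-m_w}eF(\dot w)e'.
\end{align*}
The integer $m_w$ depends only on the roots of the four members of $\cU$ involved, and not on $n$. The element $eF(\dot w)e'$ is a multiple of the basis vector indexed by $F(w)$, and it equals $e\dot we'$ if $F(w)=w$. Hence $\tr(\Psi_n)=\sum_{w\in\Omega}Q^{-m_w}$. With $n=kn_0$, Lemma 1.5 now reads
$$\sum_jc_j\lambda_j^k=\sum_{w\in\Omega}\bigl(q^{n_0r(2d-m_w)}\bigr)^k\qquad(k\ge1).$$
The sequences $(\lambda^k)_{k\ge1}$ for distinct $\lambda\in\Ql^*$ are linearly independent, so this equality also holds for $k=0$. There it says that the inner product is $|\Omega|$. \qed

\begin{statement}{Corollary 2.2}
Let $\theta$ be regular.

{\rm(a)} The virtual representation $R^\theta_{T,U}$ is the same for all $U\in\cU$.

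{\rm(b)} If no element of $W(T,T)^F$ other than $1$ fixes $\theta$, then one of $\pm R^\theta_{T,U}$ is an irreducible representation.
\end{statement}

The right side in Proposition 2.1 does not involve $U$ or $U'$. So for $U,U'\in\cU$ the difference $R^\theta_{T,U}-R^\theta_{T,U'}$ has norm $0$, which gives (a). Under the hypothesis of (b), $R^\theta_{T,U}$ has norm $1$. \qed

\begin{statement}{Proposition 2.3}
Let $\theta,\theta'$ be arbitrary. Suppose that an irreducible $G_r^F$-module $E$ occurs in $H^{i'}_c(S')_{\theta'}$, and also in $H^i_c(S)_\theta$ or in the dual of $H^i_c(S)_{\theta^{-1}}$. Then there are $n\ge1$ and $\nu\in N(T,T')^{F^n}$ with $\theta_n\circ\Ad(\nu)=\theta'_n$ on $(\cT')^{F^n}$. In particular this holds if $R^\theta_{T,U}$ and $R^{\theta'}_{T',U'}$ have a common constituent.
\end{statement}

Choose a character $\eta$ of $K^F$ occurring in $E$. The identity in Lemma 1.7 is unaffected when $\eta$ and $\theta$ are both inverted. So in either case it holds for $(\eta,\theta)$ with some $\bar g$, and for $(\eta,\theta')$ with some $\bar g'$. By the Bruhat decomposition, $\bar g'v'=\bar gv\nu$ for some $v\in V$, $v'\in V'$, $\nu\in N(T,T')$. Take a positive multiple $n$ of $n_0$ such that $F^n$ fixes these five elements. For $X\in(\cT')^{F^n}$ we obtain, using 1.6(a),
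$$\theta'_n(X)^{-1}=\eta_n(\Ad(\bar g'v')X)=\eta_n(\Ad(\bar gv)\Ad(\nu)X)=\theta_n(\Ad(\nu)X)^{-1},$$
as required. \qed

\section*{3. An example}

\subsection*{3.1}
We show that the correction made in 0.3 is necessary. Take $G=PGL_2$, $q$ even, $r=2$ and $A=\bF_q[\epsilon]/(\epsilon^2)$. Let $T$ be the diagonal torus and let $U$ be upper triangular. The squares in $A^*$ form the subgroup $\bF_q^*$. A non-trivial character $\omega$ of $A^*/\bF_q^*$ therefore gives a character $\omega\circ\det$ of $G_2^F=PGL_2(A)$, of order $2$. Let $\theta$ be its restriction to $T_2^F$. Here $T^\alpha=T$ and $\theta$ is non-trivial on $\cT^F$, so $\theta$ satisfies the condition printed in \cite[1.5]{L2}.

Since $U$ is $F$-stable, $S=G_2^FU_2$ is a disjoint union of affine spaces indexed by $G_2^F/U_2^F$. Hence $R^\theta_{T,U}$ is induced from the character $\theta=\theta^{-1}$ of $T_2^FU_2^F$. It is thus the tensor product of $\omega\circ\det$ with the permutation representation on $\mathbf P^1(A)$. Two points of $\mathbf P^1(A)$ may be equal, or distinct but congruent modulo $\epsilon$, or not congruent. So there are at least three orbits on pairs of points, and
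$$\langle R^\theta_{T,U},R^\theta_{T,U}\rangle\ge3>2=|W(T,T)|.$$
In this example the map $\lambda_z$ in the proof of \cite[1.9]{L2}, which is taken there to be an isomorphism, is trivial. That proof thus also needs the definition by coroots.

\begin{thebibliography}{CMO}

\bibitem[A]{A} T. Asai, \emph{On the zeta functions of the varieties $X(w)$ of the split classical groups and the unitary groups}, Osaka J. Math. 20 (1983), 21--32.

\bibitem[BC]{BC} R. Bezrukavnikov and C. Chan, \emph{Generic character sheaves on parahoric subgroups}, arXiv:2401.07189.

\bibitem[C]{C} C. Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[CI]{CI} C. Chan and A. Ivanov, \emph{Cohomological representations of parahoric subgroups}, Represent. Theory 25 (2021), 1--26.

\bibitem[CS]{CS} Z. Chen and A. Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. 23 (2017), arXiv:1604.01615; part II, arXiv:2311.05354.

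\bibitem[CMO]{CMO} T. Crisp, E. Meir and U. Onn, \emph{Principal series for general linear groups over finite commutative rings}, arXiv:1704.05575.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994), 172--183.

\bibitem[L1]{L1} G. Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conf. Ser. in Math. 39, Amer. Math. Soc., 1978.

\bibitem[L2]{L2} G. Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory 8 (2004), 1--14. References are to the version arXiv:math/0208037.

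\bibitem[S]{S} A. Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory 13 (2009), 636--656.

\bibitem[T]{T} Y. Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\end{thebibliography}
\end{document}
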